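\documentclass[a4paper, 11pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[Lagrangians of hypergraphs: A short proof]{Lagrangians of hypergraphs: A short proof that the Frankl--F\"uredi conjecture holds almost everywhere}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Tyomkyn proved that if $\binom{t-1}{r}\leq m\leq \binom{t}{r}-\gamma_rt^{r-2}$, where $\gamma_r$ depends only on $r$, then no $r$-uniform hypergraph with $m$ edges has a larger Lagrangian than the initial segment of the colexicographic order. We give a short proof of this theorem. It consists of three elementary inequalities for an optimal weighting, and uses no compressions, no induction and no exchanges of edges.

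One further page of argument recovers the theorem of Gruslys, Letzter and Morrison, which extends the range to $m\leq\binom{t}{r}-\binom{t-2}{r-2}$ for large $t$.
\end{abstract}

\maketitle

\section{Introduction}

Many questions in extremal combinatorics come down to maximising a polynomial over a simplex. The standard example is the Lagrangian of a hypergraph, which measures how dense its blow-ups can be.

We begin with the definitions. Let $[n]=\{1,\dots,n\}$, and let $X^{(r)}$ be the family of $r$-element subsets of a set $X$. An \emph{$r$-graph} is a finite family $H\subseteq\mathbb{N}^{(r)}$, and $e(H)$ is the number of its members, or \emph{edges}. For $H\subseteq[n]^{(r)}$ and $\vec{y}\in\mathbb{R}^n$ put
$$
L(H,\vec{y}):=\sum_{A\in H}y_A,\qquad\text{where}\qquad y_A:=\prod_{i\in A}y_i.
$$
A \emph{weighting} is a vector with non-negative entries summing to $1$. The \emph{Lagrangian} $\lambda(H)$ is the largest value of $L(H,\vec{y})$ at a weighting, and a weighting that attains it is called \emph{optimal}.

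Motzkin and Straus~\cite{MS} showed that the Lagrangian of a graph is that of its largest clique, and deduced Tur\'an's theorem. For $r\geq3$ there is no such description, but Lagrangians have been a basic tool in hypergraph Tur\'an theory since the work of Frankl and R\"odl~\cite{FR}; see the survey~\cite{Ke}.

How large can the Lagrangian be when the number of edges is given? In the colexicographic order, $A$ precedes $B$ if the largest element of $A\triangle B$ lies in $B$. Let $H^{m,r}$ consist of the first $m$ members of $\mathbb{N}^{(r)}$ in this order. Frankl and F\"uredi proposed the following answer.

\begin{conj}[\cite{FF}]\label{conj:FF}
Every $r$-graph $H$ with $m$ edges satisfies $\lambda(H)\leq\lambda(H^{m,r})$.
\end{conj}

The case $r=2$ follows from~\cite{MS}. For $r=3$, Talbot~\cite{Tb} proved the conjecture for almost all $m$. His range was enlarged in~\cite{TPZZ,Ty,LLP}, and Gruslys, Letzter and Morrison~\cite{GLM2} settled all large $m$. For $r\geq4$ the conjecture is false in general~\cite{GLM1}. Nevertheless it holds for almost all $m$, as Tyomkyn showed in 2017. Our purpose is to give a short proof of his theorem. It was stated for $r\geq4$, and the proof below covers $r=3$ as well.

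\begin{theorem}[\cite{Ty}]\label{thm:main}
For every $r\geq3$ there is a constant $\gamma_r>0$ such that, whenever $\binom{t-1}{r}\leq m\leq\binom{t}{r}-\gamma_rt^{r-2}$,
$$
\max\{\lambda(H)\colon H\subseteq\mathbb{N}^{(r)},\ e(H)=m\}=\lambda(H^{m,r})=\lambda([t-1]^{(r)}).
$$
\end{theorem}

Taking $m$ at the left end of the range gives the \emph{principal case} of the conjecture for large $t$.

\begin{cor}[\cite{Ty}]\label{cor:principal}
If $t$ is large in terms of $r$, then $\lambda(H)\leq t^{-r}\binom{t}{r}$ for every $r$-graph $H$ with $e(H)\leq\binom{t}{r}$.
\end{cor}

Nikiforov~\cite{Ni} found an analytic proof of Corollary~\ref{cor:principal}, and Lu~\cite{Lu} removed the restriction on $t$. Their bound is $\lambda(H)\leq s^{-r}\binom{s}{r}$ when $e(H)=\binom{s}{r}$ with $s\geq r-1$ real. It increases strictly with $s$, so it does not give Theorem~\ref{thm:main}.

Lei and Lu~\cite{LL} extended Theorem~\ref{thm:main} to $m\leq\binom{t}{r}-\binom{t-2}{r-2}-O(t^{r-7/3})$, and Gruslys, Letzter and Morrison removed the error term. Our method leads to a short proof of their result too.

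\begin{theorem}[\cite{GLM1}]\label{thm:refine}
If $r\geq3$ and $t$ is large in terms of $r$, then the conclusion of Theorem~\ref{thm:main} holds for all $\binom{t-1}{r}\leq m\leq\binom{t}{r}-\binom{t-2}{r-2}$.
\end{theorem}

In the earlier proofs of Theorem~\ref{thm:main}, most of the effort goes into bounding the number of vertices of positive weight in an extremal, left-compressed $r$-graph. Tyomkyn bounds it first by $10t$ and then by $t+O(1)$, using induction on $r$, the Kruskal--Katona theorem and estimates for the small weights. Lei and Lu start from his bound and improve it to $t$. Gruslys, Letzter and Morrison reach $t$ independently, through estimates for weights and degrees and a comparison of extremal $r$-graphs of different sizes.

We avoid this step by determining the largest weight first, with no information on the number of vertices. The ingredients are an inequality of Nikiforov, which we reprove in one line (Lemma~\ref{lem:nik}), and a birthday-problem estimate (Lemma~\ref{lem:x1}). We then raise every weight to the largest one and read off the number of edges (Lemma~\ref{lem:raise}). This last step appears to be new. It gives Theorem~\ref{thm:main} directly, with the bound $t$ on the number of vertices as a by-product.

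\section{Notation and preliminaries}\label{sec:prelim}

Throughout, $r\geq3$ is fixed, and the constants implied by $O(\cdot)$ depend only on $r$. We use Maclaurin's inequality~\cite[Theorem~52]{HLP}: if $y_1,\dots,y_n\geq0$ and $p_k:=L([n]^{(k)},\vec{y})/\binom{n}{k}$, then
$$
p_1\geq p_2^{1/2}\geq\dots\geq p_n^{1/n}.
$$
In particular, $\lambda_n:=\lambda([n]^{(r)})$ equals $n^{-r}\binom{n}{r}$. Expanding $r!\lambda_n=\prod_{j=1}^{r-1}(1-j/n)$ at $n=t-1$ and at $n=t$, we get
\begin{align}\label{eq:asymp}
r!\lambda_{t-1}=1-\binom{r}{2}\frac1t+O(t^{-2})\qquad\text{and}\qquad t^r\lambda_{t-1}=\binom{t}{r}\bigl(1-O(t^{-2})\bigr).
\end{align}
Theorem~\ref{thm:main} will follow from part (i) of the next statement. Part (ii) is needed only for Theorem~\ref{thm:refine}; for extremal $H$ it was proved in~\cite{LL,GLM1}.

\begin{prop}\label{prop:key}
There are constants $t_r$ and $C_r$ such that the following holds for $t\geq t_r$. If $H$ is an $r$-graph with $e(H)\leq\binom{t}{r}$ and $\lambda(H)>\lambda_{t-1}$, then
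\begin{itemize}
\item[(i)] $e(H)>\binom{t}{r}-C_rt^{r-2}$;
\item[(ii)] every optimal weighting of $H$ has exactly $t$ non-zero entries.
\end{itemize}
\end{prop}

From now on let $t$ be large, let $H$ be as in the proposition, and let $\vec{x}$ be an optimal weighting of $H$. Label the vertices so that the non-zero weights are $x_1\geq\dots\geq x_n>0$, and put $G:=H\cap[n]^{(r)}$. Then $\vec{x}$ is optimal for $G$, and
\begin{align}\label{eq:setting}
\lambda(G)=\lambda(H)>\lambda_{t-1},\qquad e(G)\leq e(H)\leq\binom{t}{r},\qquad n\geq t,
\end{align}
the last because $G$ cannot be contained in $[t-1]^{(r)}$.

Let $G_i:=\{A\setminus\{i\}\colon i\in A\in G\}$ be the \emph{link} of $i$. The numbers $L(G_i,\vec{x})$ are the partial derivatives of $L(G,\cdot)$ at $\vec{x}$. They are all equal, since $\vec{x}$ is a maximum in the interior of the simplex. As $\sum_ix_iL(G_i,\vec{x})=r\lambda(G)$, we obtain the familiar identity~\cite{FR}
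\begin{align}\label{eq:link}
L(G_i,\vec{x})=r\lambda(G)\qquad\text{for all }i\in[n].
\end{align}

In Section~\ref{sec:x1} we estimate $x_1$, and in Section~\ref{sec:edges} we deduce Proposition~\ref{prop:key} and Theorem~\ref{thm:main}. Section~\ref{sec:refinement} contains the additional argument for Theorem~\ref{thm:refine}, and Section~\ref{sec:remarks} some remarks.

\section{The largest weight}\label{sec:x1}

Put $q:=\sum_{i=1}^nx_i^2$, and note that $q\leq x_1$. An $r$-graph with few edges and a large Lagrangian must have large $q$.

\begin{lem}[\cite{Ni}]\label{lem:nik}
$\lambda(G)\leq e(G)\,q^r$.
\end{lem}
\begin{proof}
By~\eqref{eq:link}, the AM--GM inequality and the convexity of $u\mapsto u^{1+1/r}$,
$$
r\lambda(G)\,q=\sum_{i=1}^nx_i^2L(G_i,\vec{x})=\sum_{A\in G}x_A\sum_{i\in A}x_i\geq r\sum_{A\in G}x_A^{1+1/r}\geq r\lambda(G)\left(\frac{\lambda(G)}{e(G)}\right)^{1/r}.\qedhere
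$$
\end{proof}

Next we examine the link of vertex $1$. This is also how $x_1$ is estimated in~\cite{Ty}, but there the error $O(t^{-2})$ is reached only after $n$ has been bounded. Following Nikiforov's treatment of the principal case for $r\leq5$, we bound the link in terms of the weights alone, so that $n$ plays no part.

\begin{lem}\label{lem:x1}
$x_1=1/t+O(t^{-2})$.
\end{lem}
\begin{proof}
Lemma~\ref{lem:nik}, \eqref{eq:setting} and~\eqref{eq:asymp} give $(tq)^r\geq t^r\lambda_{t-1}/\binom{t}{r}=1-O(t^{-2})$. Hence
\begin{align}\label{eq:q}
x_1\geq q\geq\frac1t-O(t^{-3}).
\end{align}

For the upper bound, let $X_1:=1$, and let $X_2,\dots,X_r$ be independent random vertices with distribution $\vec{x}$. By~\eqref{eq:link}, they form an edge $\{X_1,\dots,X_r\}$ of $G$ with probability $(r-1)!\,L(G_1,\vec{x})=r!\lambda(G)$. When this happens, none of the events $E_{jk}:=\{X_j=X_k\}$, $1\leq j<k\leq r$, occurs. So, by~\eqref{eq:setting} and~\eqref{eq:asymp},
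\begin{align}\label{eq:collision}
\mathbb{P}\Bigl(\bigcup_{j<k}E_{jk}\Bigr)\leq1-r!\lambda(G)\leq\binom{r}{2}\frac1t+O(t^{-2}).
\end{align}
The $r-1$ events $E_{1k}$ have probability $x_1$, and the other $\binom{r-1}{2}$ have probability $q$. In particular,~\eqref{eq:collision} shows that $x_1=O(1/t)$.

Any two of the events hold together with probability at most $x_1^2=O(t^{-2})$, because they force two of $X_2,\dots,X_r$ each to repeat a specified earlier term of the sequence. Truncating the inclusion--exclusion formula after the pairwise intersections, we deduce from~\eqref{eq:collision} that
$$
(r-1)x_1+\binom{r-1}{2}q\leq\binom{r}{2}\frac1t+O(t^{-2}).
$$
Since $\binom{r}{2}-\binom{r-1}{2}=r-1$, the bound~\eqref{eq:q} on $q$ yields $x_1\leq1/t+O(t^{-2})$.
\end{proof}

\section{Counting the edges}\label{sec:edges}

If all weights are raised to a common value $a$, then $L(G,\cdot)$ becomes $e(G)a^r$. The increase is at least its linear part, which~\eqref{eq:link} determines exactly.

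\begin{lem}\label{lem:raise}
For every $a\geq x_1$,
$$
e(G)\,a^r\geq\lambda(G)\bigl(1+r(na-1)\bigr).
$$
\end{lem}
\begin{proof}
All the differences $a-x_i$ are non-negative, so each $A\in G$ satisfies
$$
a^r=\prod_{i\in A}\bigl(x_i+(a-x_i)\bigr)\geq x_A+\sum_{i\in A}(a-x_i)\,x_{A\setminus\{i\}}.
$$
Summing over $A$ and using~\eqref{eq:link}, we get
$$
e(G)\,a^r\geq\lambda(G)+\sum_{i=1}^n(a-x_i)L(G_i,\vec{x})=\lambda(G)+r\lambda(G)(na-1).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Write $tx_1=1+\varepsilon$, so that $\varepsilon=O(1/t)$ by Lemma~\ref{lem:x1}. Lemma~\ref{lem:raise} with $a=x_1$ gives
\begin{align}\label{eq:final}
e(G)\geq t^r\lambda_{t-1}\cdot\frac{1+r\varepsilon+r(n-t)x_1}{(1+\varepsilon)^r}.
\end{align}
The terms linear in $\varepsilon$ cancel, as $(1+\varepsilon)^r=1+r\varepsilon+O(t^{-2})$. Since $n\geq t$, the fraction is therefore at least $1-O(t^{-2})$. By~\eqref{eq:asymp} we obtain $e(H)\geq e(G)\geq\binom{t}{r}-O(t^{r-2})$, which is (i).

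If $n\geq t+1$, then the fraction in~\eqref{eq:final} is at least $1+r/t-O(t^{-2})$. For large $t$ this forces $e(G)>\binom{t}{r}$, contrary to~\eqref{eq:setting}. Hence $n=t$, which is (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\gamma_r:=\max\{C_r,t_r^2\}$. For $t<t_r$ the range of $m$ is empty. For $t\geq t_r$, Proposition~\ref{prop:key}(i) shows that every $r$-graph with $m$ edges has Lagrangian at most $\lambda_{t-1}$. This value is attained by $H^{m,r}$, which contains $[t-1]^{(r)}$.
\end{proof}

\section{A refinement for $m\leq\binom{t}{r}-\binom{t-2}{r-2}$}\label{sec:refinement}

We now prove Theorem~\ref{thm:refine}. As in~\cite{GLM1}, we compare $G$ with the colexicographic $r$-graph and show that any loss is recovered by evening out the weights. Here the loss and the gain are measured by a single parameter $\delta$, which keeps the calculation short. The exchange in Lemma~\ref{lem:small} and the cut-off $t^{1/4}$ in Lemma~\ref{lem:loss} are adapted from~\cite[Sections~4 and~7]{Ty}.

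Put $D:=\binom{t-2}{r-2}$, and suppose that some $H$ has $e(H)\leq\binom{t}{r}-D$ and $\lambda(H)>\lambda_{t-1}$. Define $G$ and $\vec{x}$ as before; by Proposition~\ref{prop:key}(ii) we have $n=t$. Let
\begin{itemize}
\item $\mathcal{A}$ be the family of the $D$ sets in $[t]^{(r)}$ that contain both $t-1$ and $t$;
\item $\mathcal{B}$ be any family of $D$ sets in $[t]^{(r)}\setminus G$.
\end{itemize}
Rescale the weights to $\vec{y}:=(t-1)\vec{x}$, so that $L(G,\vec{y})>\binom{t-1}{r}$. Merge the last two of them to form
$$
\vec{z}:=(y_1,\dots,y_{t-2},\,y_{t-1}+y_t),\qquad\text{and put}\qquad\delta:=\Bigl(\sum_{i=1}^{t-1}(z_i-1)^2\Bigr)^{1/2}.
$$
The entries of $\vec{z}$ have mean $1$. We estimate $L(\mathcal{A},\vec{y})-L(\mathcal{B},\vec{y})$ from both sides.

\begin{lem}\label{lem:gain}
$L(\mathcal{A},\vec{y})-L(\mathcal{B},\vec{y})>\dfrac{1}{r(r-1)}\dbinom{t-3}{r-2}\delta^2$.
\end{lem}
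\begin{proof}
We have
$$
\binom{t-1}{r}<L(G,\vec{y})\leq L([t]^{(r)},\vec{y})-L(\mathcal{B},\vec{y})=L([t-1]^{(r)},\vec{z})+L(\mathcal{A},\vec{y})-L(\mathcal{B},\vec{y}).
$$
Apply Maclaurin's inequality to $\vec{z}$. Since $\sum_iz_i^2=t-1+\delta^2$, it gives
$$
p_r\leq p_2^{r/2}\leq p_2=1-\frac{\delta^2}{(t-1)(t-2)}.
$$
Thus $L([t-1]^{(r)},\vec{z})\leq\binom{t-1}{r}-\frac{1}{r(r-1)}\binom{t-3}{r-2}\delta^2$, and the lemma follows.
\end{proof}

\begin{lem}\label{lem:small}
$y_{t-1}y_t\leq2r\delta$.
\end{lem}
\begin{proof}
The $y_i$ are non-increasing with sum $t-1$, so $y_t\leq y_{t-1}\leq1$, and we may assume that $\delta<1$. By Lemma~\ref{lem:gain} and $|\mathcal{A}|=|\mathcal{B}|$, there are $A\in\mathcal{A}\setminus\mathcal{B}$ and $B\in\mathcal{B}\setminus\mathcal{A}$ with $y_A>y_B$. As $B$ contains at most one of $t-1$ and $t$,
$$
y_1^{r-2}y_{t-1}y_t\geq y_A>y_B\geq y_{t-2}^{r-1}y_t.
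$$
Now $y_1\leq1+\delta\leq(1-\delta)^{-1}$ and $y_{t-2}\geq1-\delta$, so $y_{t-1}\geq(1-\delta)^{2r-3}\geq1-(2r-3)\delta$. Together with $y_{t-1}+y_t\leq1+\delta$, this gives $y_t\leq(2r-2)\delta$.
\end{proof}

\begin{lem}\label{lem:loss}
$L(\mathcal{A},\vec{y})-L(\mathcal{B},\vec{y})\leq y_{t-1}y_t\,\delta\cdot O(t^{r-17/8})$.
\end{lem}
\begin{proof}
The mean of $y_1,\dots,y_{t-2}$ is $1+\frac{1-z_{t-1}}{t-2}\leq1+\frac{\min\{1,\delta\}}{t-2}$. By Maclaurin's inequality,
\begin{align}\label{eq:A}
L(\mathcal{A},\vec{y})=y_{t-1}y_t\,L([t-2]^{(r-2)},\vec{y})\leq y_{t-1}y_t\bigl(D+\delta\cdot O(t^{r-3})\bigr).
\end{align}

Let $B\in\mathcal{B}$, and write its third largest element as $t-1-\ell$, where $\ell\geq1$. At least $\ell$ entries of $\vec{z}$ are at most $y_{t-1-\ell}$, so $y_{t-1-\ell}\geq1-\delta/\sqrt{\ell}$. By Bernoulli's inequality,
$$
y_B\geq y_{t-1}y_t\,y_{t-1-\ell}^{r-2}\geq y_{t-1}y_t\bigl(1-r\delta/\sqrt{\ell}\bigr).
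$$
A set with $\ell\leq t^{1/4}$ has three elements among the last $t^{1/4}+2$ vertices, so there are $O(t^{r-9/4})$ such sets. All the others have $1/\sqrt{\ell}<t^{-1/8}$. Summing over $\mathcal{B}$, we obtain
\begin{align}\label{eq:B}
L(\mathcal{B},\vec{y})\geq y_{t-1}y_t\bigl(D-\delta\cdot O(t^{r-9/4}+Dt^{-1/8})\bigr).
\end{align}
Now subtract~\eqref{eq:B} from~\eqref{eq:A}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refine}]
The three lemmas give
$$
\frac{1}{r(r-1)}\binom{t-3}{r-2}\delta^2<O(t^{r-17/8})\,\delta^2,
$$
which is impossible for large $t$. Hence every $r$-graph with at most $\binom{t}{r}-D$ edges has Lagrangian at most $\lambda_{t-1}$. As before, $H^{m,r}$ attains this value when $m\geq\binom{t-1}{r}$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The upper limit in Theorem~\ref{thm:refine} is natural: with one more edge, $\lambda(H^{m,r})$ exceeds $\lambda_{t-1}$, and for $r\geq4$ the counterexamples of~\cite{GLM1} begin only $r$ edges beyond it.

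The same limit can be seen in Lemma~\ref{lem:raise}, whose proof is valid for every $t>r$. If $\lambda(G)>\lambda_{t-1}$ and $x_1\leq1/(t-1)$, then the choice $a=1/(t-1)$ gives
$$
e(G)>\binom{t-1}{r}\left(1+\frac{r}{t-1}\right)=\binom{t}{r}-\binom{t-2}{r-2}.
$$
So if Theorem~\ref{thm:refine} fails for some small $t>r$, every optimal weighting of a counterexample has an entry larger than $1/(t-1)$. We do not know whether this can happen. For the principal case it cannot, by Lu's theorem~\cite{Lu}.

\end{document}
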